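\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem}{Theorem}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hs}{\mathsf{H}}
\newcommand{\Cs}{\mathcal{C}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Kc}{\mathcal{K}}
\begin{document}
\begin{center}
{\large\bf Inhomogeneous Bulk Viscous Universes with Electromagnetic Field and Variable $\Lambda$-Term: Global Solutions with Arbitrary Profiles}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Future complete inhomogeneous cosmological models are constructed for a bulk viscous fluid with a frozen-in magnetic field. The permeability is constant, and the laws $p=\gamma\rho$, $\xi=\xi_0\rho^m$, $\Lambda=\Lambda_0+\beta\rho$ are prescribed in advance. Neither separability nor a relation between shear and expansion is assumed. The field equations are shown to form a well-posed hyperbolic--parabolic system on the slices orthogonal to the flow. Under an explicit inequality on the constants, every expanding, even, periodic profile with $\rho+\bar p>0$ evolves for all time if its wavelength is large enough. No smallness of the amplitude is required, and the solutions depend on five free functions. They satisfy the dominant energy condition, accelerate and isotropize, while $\Lambda$ decreases to a positive constant. The models are discussed with and without magnetic field.
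\end{abstract}

\noindent Keywords: inhomogeneous cosmology, bulk viscosity, magnetic field, variable cosmological term\\
\noindent PACS numbers: 98.80.Jk, 04.20.Ex

\section{Introduction}

Space-times with two commuting spacelike Killing vectors are a natural setting in which to ask how large irregularities respond to cosmic expansion. Senovilla \cite{Sen} found a singularity-free perfect fluid model of this kind, and Ruiz and Senovilla \cite{RS} studied the separable class containing it. Singularity-free Einstein--Maxwell solutions were given by Yazadjiev and Rizov \cite{YR}, and further stiff fluid cylinders by Harko, Lobo and Mak \cite{HLM}.

A magnetic field supported by currents adds anisotropic stress and a Lorentz force. Exact models are often obtained by treating the permeability as an extra unknown. Magnetized solutions in Lyra geometry were found by Zia and Singh \cite{ZS}, and by Ali and Rahaman \cite{AR}, who solve for the permeability as a function of position and time.

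The supernova observations \cite{SN} have drawn attention to models with a positive cosmological term. For constant $\Lambda$, Wald \cite{Wald} proved isotropization of homogeneous models. Rodnianski and Speck \cite{RoS} proved future stability of perfect fluid Friedmann models under small perturbations, and Andr\'easson and Ringstr\"om \cite{AnR} treated large Gowdy symmetric data for collisionless matter. These theorems do not include viscosity or electric currents.

Bulk viscosity is commonly described by Eckart's law $\bar p=p-\xi\theta$ \cite{Eck}. Its homogeneous solutions, including the viscous de Sitter states, were studied by Murphy \cite{Mur}, Belinskii and Khalatnikov \cite{BK} and Barrow \cite{Bar}. First-order theories of this type are acausal and in general unstable \cite{HL}, and local existence theorems have been proved for modified theories \cite{Dis,BDN}. On a fixed background, however, the relativistic diffusion equation is well posed on slices orthogonal to the flow \cite{KL}.

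The closest work is that of Pradhan, Rai and Jotania \cite{PRJ}. They obtained a separable, cylindrically symmetric model combining all these ingredients, with $\xi=\xi_0\rho^m$ and $m=0,1$. It depends on finitely many constants, and both the permeability and $\Lambda$ are fitted afterwards as functions of $x$ and $t$. It does not isotropize. Moreover, the sum of their Eqs.\ (32) and (33) contains the term $-2K^2X^2$, so that $\rho+\bar p<0$ at large distances whenever the model is inhomogeneous ($K\ne0$).

In this paper we keep their matter model but fix the permeability and prescribe $\Lambda(\rho)$, so that no function is left to be fitted. We then solve the initial value problem for all future time, for an open set of large-amplitude, long-wavelength data. We know of no published global existence theorem for inhomogeneous solutions of these equations. Several known ideas enter the proof: the long-wavelength picture of Salopek and Bond \cite{SB}, the comoving gradients of Ellis and Bruni \cite{EB}, Hoff's effective viscous flux \cite{Hoff}, and interpolation against a growing high-order energy, as used by Fournodavlos, Rodnianski and Speck \cite{FRS}. Section 2 gives the field equations. Section 3 constructs the solutions and describes their properties. Section 4 treats vanishing magnetic field, and Section 5 contains concluding remarks.

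\section{The Metric and Field Equations}

We take the line element
\begin{equation}\label{metric}
ds^2=-N^2dt^2+L^2A^2dx^2+B^2dy^2+C^2dz^2 ,
\end{equation}
where $N,A,B,C$ are positive functions of $t$ and $x$, even and $2\pi$-periodic in $x$. The constant $L=1/\lambda\ge1$ sets the wavelength. We fix $t$ by $N(t,0)=1$. As in \cite{PRJ}, the group orbits may be taken to be cylinders, and there is no axis. Unlike there, $N$ and $A$ may depend on $x$.

The fluid is comoving, $u=N^{-1}\partial_t$. In units $8\pi G=c=1$ the field equations are
\begin{equation}\label{einstein}
G_{ab}+\Lambda g_{ab}=T_{ab}=(\rho+\bar p)u_au_b+\bar p\,g_{ab}+E_{ab},\qquad \bar p=p-\xi\theta ,
\end{equation}
where $\theta=\nabla_au^a$ and $E_{ab}$ is the stress tensor of a magnetic field with constant permeability $\bar\mu$. The only component of the field tensor is $F_{12}$. The homogeneous Maxwell equations make it independent of $t$, and the others define a current along $y$. We write $F_{12}=\sqrt{2\bar\mu}\,LF(x)$. In the orthonormal frame,
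\[
E_{ab}=M\,\mathrm{diag}(1,\kappa_1,\kappa_2,\kappa_3),\qquad M=\frac{F^2}{A^2B^2},\qquad (\kappa_i)=(1,1,-1).
\]

A dot denotes $N^{-1}\partial_t$, and $D=\lambda A^{-1}\partial_x$. The indices are $i=1,2,3$ and $j=2,3$. Put
\begin{gather*}
(H_1,H_2,H_3)=(\dot A/A,\dot B/B,\dot C/C),\quad \sigma_i=H_i-\theta/3,\quad \sigma^2=\tfrac12\textstyle\sum\sigma_i^2,\\
\nu=\ln N,\quad a=D\nu,\quad n_2=D\ln B,\quad n_3=D\ln C,\\
\eps=\rho+\Lambda,\quad \Pi=\bar p-\Lambda,\quad w=\eps+\Pi=\rho+\bar p,\quad P=\Pi+M .
\end{gather*}
The eigenvalues of the spatial Ricci tensor and of $N^{-1}\nabla\nabla N$ are
\begin{gather*}
R_1=-Dn_2-Dn_3-n_2^2-n_3^2,\qquad R_j=-Dn_j-n_j(n_2+n_3),\\
S_1=Da+a^2,\qquad S_j=an_j ,
\end{gather*}
and $R=\sum R_i$. Equation (\ref{einstein}) is equivalent to
\begin{gather}
\dot H_i+\theta H_i=S_i-R_i+\tfrac12(\eps-\Pi)+\kappa_iM,\label{evol}\\
\tfrac13\theta^2=\eps+\sigma^2+M-\tfrac12R,\label{ham}\\
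(H_2+H_3)_x+(H_2-H_1)(\ln B)_x+(H_3-H_1)(\ln C)_x=0.\label{mom}
\end{gather}
From (\ref{evol}) and (\ref{ham}) we obtain
\begin{gather}
\dot\theta=\textstyle\sum S_i-\sum H_i^2-\tfrac12(\eps+3\Pi)-M,\label{ray}\\
\dot\sigma_i+\theta\sigma_i=(\kappa_i-\tfrac13)M+(S_i-R_i)^{\rm tf},\label{shear}
\end{gather}
where tf denotes the trace-free part. Conservation of $T_{ab}-\Lambda g_{ab}$ and of magnetic flux gives
\begin{gather}
\dot\eps=-\theta w,\qquad \dot M=-2(H_1+H_2)M,\label{cons}\\
\nu_x=-\frac{P_x+2M(\ln C)_x}{w+2M}.\label{lapse}
\end{gather}
The right side of (\ref{lapse}) is odd, so $\nu$ is periodic. This is the reason for the reflection symmetry: it makes the slices orthogonal to $u$ close up.

\section{Solution of the Field Equations}

We close the system by
\begin{equation}\label{laws}
p=\gamma\rho,\qquad \xi=\xi_0\rho^m,\qquad \Lambda=\Lambda_0+\beta\rho,
\end{equation}
with $0\le\gamma\le1$, $0\le m\le1$, $\xi_0>0$, $\Lambda_0>0$ and $\beta\ge0$. Then $\rho=(\eps-\Lambda_0)/(1+\beta)$, and $w=(1+\gamma)\rho-\xi\theta$ and $\Pi$ are functions of $(\eps,\theta)$.

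\subsection{Initial data and the limiting state}

A \emph{profile} is a set of smooth, even, periodic functions $A,B,C>0$, $H_i$, $F$ satisfying (\ref{mom}). That constraint does not contain $L$, and it can be written as
\[
\big[\sqrt{BC}\,(H_2+H_3)\big]_x=\sqrt{BC}\,\big[H_1(\ln BC)_x-\tfrac12(H_2-H_3)(\ln (B/C))_x\big].
\]
The right side is odd and periodic. Hence the five functions $B$, $C$, $F$, $H_1$, $H_2-H_3$ are free, as is $A$, which reflects the choice of $x$.

For each $L$, Eq.\ (\ref{ham}) gives the initial density,
\[
\eps=\eps^0+\tfrac12R,\qquad \eps^0=\tfrac13\theta^2-\sigma^2-M,\qquad R=O(\lambda^2).
\]
We call the profile \emph{admissible} if, at every $x$,
\begin{equation}\label{adm}
\theta>0,\qquad \eps^0>\Lambda_0,\qquad w(\eps^0,\theta)>0 .
\end{equation}
These conditions express expansion, positive density and the strict null energy condition in the limit $L\to\infty$.

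Let $\phi(\eps)=w(\eps,\sqrt{3\eps})$. Then
\begin{equation}\label{wphi}
w(\eps,\theta)\le\phi(\eps)\quad\text{if }\theta\ge\sqrt{3\eps}.
\end{equation}
So the set $\{\phi>0\}$ is non-empty whenever an admissible profile exists, and we assume this from now on. For $m<1$, $\phi$ has the sign of
\[
(1+\gamma)^2\rho^{2-2m}-3\xi_0^2[\Lambda_0+(1+\beta)\rho].
\]
This function is convex or concave, and it is negative at $\rho=0$. Thus $\{\phi>0\}$ is an interval whose left end is a simple zero with $\rho=\rho_*>0$. For $m=1$ the set is an interval with left end at $\rho_*=0$.

In both cases we denote the left end by $\eps_*=3H^2$, $H>0$, and put $s=3\phi'(\eps_*)>0$. Explicitly,
\begin{equation}\label{sdef}
s=\frac{3(1+\gamma)}{2(1+\beta)}\Big(1-2m+\frac{\Lambda_0}{3H^2}\Big)\ \ (m<1),\qquad
s=\frac{3(1+\gamma-3\xi_0H)}{1+\beta}\ \ (m=1).
\end{equation}
Our only condition on the constants is
\begin{equation}\label{cond}
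s<3-\omega,\qquad\text{where }\omega=1\text{ if }m<1,\quad \omega=0\text{ if }m=1 .
\end{equation}
It holds for all $\xi_0$ and $\Lambda_0$ if $m<1$ and $3(1+\gamma)(1-m)\le2(1+\beta)$, or if $m=1$ and $\gamma\le\beta$.

\subsection{The Cauchy problem}

We use the total transverse pressure $P$ as an unknown in place of $\theta$. Let
\[
U=(P,\eps,M,H_2,H_3,n_2,n_3,\ln A,\ln B,\ln C),
\]
and define
\[
\theta=\frac{\gamma\rho-\Lambda-P+M}{\xi},\qquad H_1=\theta-H_2-H_3,\qquad a=-\frac{DP+2Mn_3}{w+2M}.
\]
The \emph{reduced system} consists of (\ref{cons}), (\ref{lapse}), the equations $(\ln A,\ln B,\ln C)^{\textstyle\cdot}=(H_1,H_2,H_3)$, and
\begin{align}
\dot n_j&=DH_j+aH_j-H_1n_j,\label{r1}\\
\dot H_j&=Dn_j+n_j(n_2+n_3+a)-\theta H_j+\tfrac12(\eps-\Pi)+\kappa_jM,\label{r2}\\
\dot P&=-\xi[Da+a(a+n_2+n_3)]+\xi\big[\textstyle\sum H_i^2+\tfrac12(\eps+3\Pi)+M\big]\nonumber\\
&\quad-\Pi_\eps\theta w-2(H_1+H_2)M.\label{r3}
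\end{align}
Here $\Pi_\eps$ is taken at fixed $\theta$. Since $\dot P=\Pi_\eps\dot\eps-\xi\dot\theta+\dot M$, Eq.\ (\ref{r3}) is equivalent to (\ref{ray}).

Write $U=(Y,\tilde U)$ with $Y=P$, and $Z=(U,\nu)$. Where $\rho>0$ and $w+2M>0$, the reduced system has the form
\begin{equation}\label{normal}
\begin{aligned}
Y_t&=\alpha^2d(Z)Y_{xx}+\alpha^2g_1(Z)[U_x,U_x]+\alpha g_2(Z)U_x+g_3(Z),\\
\tilde U_t&=\alpha\,\mathsf S(Z)\tilde U_x+\alpha g_4(Z)Y_x+g_5(Z),\\
\nu_x&=g_6(U)U_x,\qquad\nu(t,0)=0 .
\end{aligned}
\end{equation}
The coefficients are smooth, $\mathsf S$ is symmetric, $g_1$ is bilinear, $\alpha=\lambda$, and $d=N\xi/[A^2(w+2M)]>0$.

We need an energy estimate whose leading constant does not depend on the order. We write $\|\cdot\|$ for the $L^2$ norm over a period, $\Hs^k$ for the Sobolev spaces, and $\En_k=\|\partial_x^kU\|$.

\begin{lemma}\label{L1}
Let $Z$ be a smooth periodic solution of (\ref{normal}) with $0<\alpha(t)\le1$. The coefficients may also depend on functions of $t$. Suppose that these functions and $Z$ stay in a compact set on which the coefficients are smooth and $d\ge d_0>0$, and that $|Z_x|\le K$. Then for $k\ge3$
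\[
\frac{d}{dt}\En_k^2\le(K_0+K_k\alpha)\En_k^2+K_k .
\]
The constants depend only on the stated bounds, and $K_0$ is independent of $k$.
\end{lemma}

\begin{proof}
We use the Gagliardo--Nirenberg inequality \cite{Tay}
\[
\|\partial_x^lg\|_{L^{2n/l}}\le K_n\|g\|_\infty^{1-l/n}\|g\|_{\Hs^n}^{l/n},\qquad 0\le l\le n,
\]
with $g=Z_x$. By H\"older's inequality, a product of $l$ derivatives of $Z$ of total order $n$ has $L^2$ norm at most $K_n(1+\|Z\|_{\Hs^{n-l+1}})$. Also $\|U\|_{\Hs^{k-1}}\le\epsilon\En_k+K_{k,\epsilon}$ for every $\epsilon>0$. The equation for $\nu$ therefore gives $\|\partial_x^kZ\|\le K_0\En_k+K_k$. In the same way:
\begin{itemize}
\item[(a)] a sum of products with $l\ge2$ and $n=k$ is bounded by $\En_k+K_k$, and so $\|\partial_x^kg(Z)\|\le K_0\En_k+K_k$ for each coefficient $g$;
\item[(b)] a sum of products with $l\ge2$ and $n=k+1$ is bounded by $K_k(1+\En_k)$.
\end{itemize}
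Put $\mathcal D=\alpha\|\partial_x^{k+1}Y\|$. Apply $\partial_x^k$ to the second equation, pair with $\partial_x^k\tilde U$, and integrate the symmetric term by parts. All commutators are of type (b) and carry a factor $\alpha$. Hence
\[
\tfrac12\tfrac{d}{dt}\|\partial_x^k\tilde U\|^2\le\En_k\big[K_0\mathcal D+(K_0+K_k\alpha)\En_k+K_k\big].
\]
In the first equation, move one derivative onto $\partial_x^kY$ in every term except $g_3$. The terms with $\alpha^2$ leave remainders of type (b), and the term with $g_2$ leaves remainders of type (a). Hence
\[
\tfrac12\tfrac{d}{dt}\|\partial_x^kY\|^2\le-d_0\mathcal D^2+K_k\alpha\mathcal D(1+\En_k)+(\mathcal D+\En_k)(K_0\En_k+K_k).
\]
Add the two inequalities and absorb $\mathcal D$ by Young's inequality.
\end{proof}

\begin{lemma}\label{L2}
Smooth even periodic data that satisfy (\ref{ham}), (\ref{mom}), $\rho>0$ and $w+2M>0$ determine a unique smooth solution of the form (\ref{metric}) on some interval $0\le t<T$. It continues as long as $Z_x$ is bounded and $Z$ stays in a compact subset of $\{\rho>0,\ w+2M>0\}$.
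\end{lemma}

\begin{proof}
We use the usual iteration for hyperbolic--parabolic systems \cite{Kaw}. Fix $k\ge3$, and take $\bar U$ in a ball of $\Cs([0,T],\Hs^k)$, uniformly close to the data, with the $n_j$ odd and the other components even. The map $\bar U\mapsto\bar\nu$ defined by (\ref{lapse}) is bounded in $\Hs^k$ and Lipschitz in $\Hs^1$.

Evaluate the coefficients and the terms $g_1,g_2,g_3,g_5$ at $\bar Z$. The equation for $Y$ is then linear and parabolic, with source bounded in $\Hs^{k-1}$. It gives $Y\in\Cs\Hs^k\cap L^2\Hs^{k+1}$. The equation for $\tilde U$ is then linear and symmetric hyperbolic, with source in $L^2\Hs^k$. For small $T$ the linear energy estimates show that the set of $\bar U$ is mapped into itself.

For two iterates, the parabolic estimate bounds the difference of the $Y$ in $\Cs\Hs^1\cap L^2\Hs^2$ by $O(\sqrt T)$ times the difference of the $\bar U$ in $\Cs\Hs^1$. The hyperbolic estimate then does the same for $\tilde U$ in $\Cs\Hs^1$. So the iteration contracts, which gives existence and uniqueness for the reduced system. Lemma \ref{L1} gives smoothness and the continuation criterion.

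It remains to recover (\ref{einstein}). Let $\Delta_2=An_2-\lambda(\ln B)_x$ and $\Delta_3=An_3-\lambda(\ln C)_x$. By (\ref{r1}) and (\ref{lapse}),
\[
\partial_t\Delta_j=NAH_j(a-D\nu),\qquad a-D\nu=-\frac{2M\Delta_3}{A(w+2M)} .
\]
Hence $\Delta_j=0$ and $a=D\nu$. Also $MA^2B^2$ is conserved. By (\ref{cons}) and (\ref{lapse}), the tensor $Q_{ab}=G_{ab}+\Lambda g_{ab}-T_{ab}$ is divergence free.

Equations (\ref{r2}) and (\ref{r3}) are the $22$, $33$ and $00$ Ricci equations. They imply $Q_{00}=Q_{11}=-Q_{22}=-Q_{33}$ in the orthonormal frame, and the only other component is $Q_{01}$. The divergence identity now says that $\dot Q_{00}-DQ_{01}$ and $\dot Q_{01}-DQ_{00}$ are linear combinations of $Q_{00}$ and $Q_{01}$. This is a homogeneous symmetric hyperbolic system. Its data vanish by (\ref{ham}) and (\ref{mom}), so $Q_{ab}=0$.
\end{proof}

\subsection{Evolution along the flow lines}

We fix an admissible profile, assume (\ref{cond}), and choose the unit of length so that $H=1$. Let $\tau=\int_0^tN\,dt'$ be proper time along the flow. Put $q=\eps-3$ and, where $q>0$,
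\[
v=\sqrt q,\quad f=\frac Mq,\quad \eta_i=\frac{\sigma_i}{v^\omega},\quad V=(v,f,\eta),\quad
\chi=\frac{(R_i,S_i)}{q^\omega},\quad W=\frac wq .
\]
By (\ref{ham}),
\[
\theta=\sqrt{3(3+q+\Kc)},\qquad \Kc=\sigma^2+M-\tfrac12R=q^\omega\big[\tfrac12|\eta|^2+q^{1-\omega}f-\tfrac12(\chi_1+\chi_2+\chi_3)\big].
\]
If $\omega=1$, then $w$ is a smooth function of $(q,\Kc)$ vanishing at the origin. If $\omega=0$, then $W=(1+\gamma-\xi_0\theta)/(1+\beta)$. In both cases $\theta$ and $W$ are smooth functions of $(v^2,f,|\eta|^2,\chi)$, also at $v=0$. Their values at the origin are $3$ and $s/3$.

Equations (\ref{shear}) and (\ref{cons}) become
\begin{equation}\label{ode}
\begin{aligned}
\dot v&=-\tfrac12\theta Wv,\qquad \dot f=\big(\theta W-\tfrac43\theta+2v^\omega\eta_3\big)f,\\
\dot\eta_i&=\big(\tfrac12\omega W-1\big)\theta\eta_i+(\kappa_i-\tfrac13)v^{2-\omega}f+v^\omega(\chi_{i+3}-\chi_i)^{\rm tf}.
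\end{aligned}
\end{equation}
For $\chi=0$ the linearization at $V=0$ is diagonal, with the negative entries $-s/2$, $s-4$ and $\omega s/2-3$.

\begin{lemma}\label{L3}
Let $\chi=0$. Every solution of (\ref{ode}) whose initial value satisfies (\ref{adm}) exists for all $\tau\ge0$, has $W>0$, and tends to $V=0$.
\end{lemma}

\begin{proof}
Now $\Kc=\sigma^2+M\ge0$, and differentiation gives
\begin{gather*}
\dot\Kc=-2\theta\sigma^2-\tfrac43\theta M,\qquad \dot\theta=-\tfrac32w-3\sigma^2-2M,\\
\dot w=(\tfrac32\xi-\theta w_\eps)w+\xi(3\sigma^2+2M).
\end{gather*}
While $w>0$, the quantities $\eps$, $\theta$ and $\Kc$ do not increase, and (\ref{wphi}) keeps $\eps$ in $\{\phi>0\}$. The coefficient of $w$ in the last equation is then bounded, so $w$ cannot reach zero in finite time. Thus the solution is global, with $w>0$, $q>0$, $\theta\ge3$ and $\Kc\le\Kc(0)e^{-4\tau}$.

Since $\dot\eps=-\theta w$, the limit of $\eps$ is a zero of $\phi$, and so it equals $\eps_*$. Finally $\dot q\ge-\theta\phi(\eps)=-(s+o(1))q$. As $s<4$, we get $\Kc/q\to0$, and hence $f,\eta\to0$.
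\end{proof}

Put $c=(2-\omega s)/4>0$ and $\psi=q_x/q$. Below, $K$ and $b$ denote positive constants independent of $\lambda$ and $T$. They may change from line to line.

\begin{lemma}\label{L4}
Let $\lambda$ be small. Suppose that on $0\le t<T$ the solution satisfies
\begin{equation}\label{boot1}
q>0,\qquad|\chi|+|\chi_x|\le\lambda^{1/2}e^{-c\tau}.
\end{equation}
Then $\theta$, $W$, $N$, $qe^{st}$, $Ae^{-t}$, $Be^{-t}$ and $Ce^{-t}$ lie in $[1/K,K]$, and
\begin{gather*}
|V|+|V_x|+|\psi|+|\nu_x|\le Ke^{-bt},\\
|(\ln A)_x|+|(\ln B)_x|+|(\ln C)_x|+|\tau-t|\le K .
\end{gather*}
\end{lemma}

\begin{proof}
In a small ball $|V|\le\varrho$, and for small $\chi$, we have $W\ge s/6$ and $d|V|/d\tau\le-b|V|+K|\chi|$. By Lemma \ref{L3} and compactness, the orbits with $\chi=0$ that start from the profile all lie in $|V|\le\varrho/2$ after a common time $\tau_1$. Up to that time they fill a compact set on which $\theta,W>0$.

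The true orbits have initial values within $O(\lambda^2)$ of these and are forced by terms of size $O(\lambda^{1/2})$. So they stay $O(\lambda^{1/2})$-close until $\tau_1$, and remain in the ball afterwards. This gives the bounds on $\theta$ and $W$, and $|V|\le Ke^{-b\tau}$. It follows that $\theta W-s$ and $H_i-1$ are $O(e^{-b\tau})$. Therefore $qe^{s\tau}$ and $(A,B,C)e^{-\tau}$ are bounded above and below.

Next consider
\[
G=\big(f_x,\ \eta_x,\ \psi,\ (\ln A)_x,\ (\ln B)_x,\ (\ln C)_x\big).
\]
We write $\simeq$ for equality up to $O(e^{-b\tau})(1+|G|)$. Since $v_x=v\psi/2$, and $W$ depends on $\eta$ only through $|\eta|^2$, we have $\theta_x\simeq0$ and $W_x\simeq b_0f_x$ for a constant $b_0$. Since $P+3=q(W-1+f)$, Eq.\ (\ref{lapse}) reads
\[
\nu_x=-\frac{(W-1+f)\psi+W_x+f_x+2f(\ln C)_x}{W+2f}\simeq\Big(\frac3s-1\Big)\psi+b_1f_x .
\]
For any scalar $g$ we have $(g_x)^{\textstyle\cdot}=(\dot g)_x+\nu_x\dot g$. Applying this to (\ref{ode}), and to $(\ln q)^{\textstyle\cdot}=-\theta W$, gives
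\begin{gather*}
(f_x)^{\textstyle\cdot}\simeq(s-4)f_x,\qquad (\eta_x)^{\textstyle\cdot}\simeq(\tfrac12\omega s-3)\eta_x,\\
\dot\psi=-(\theta W)_x-\theta W\nu_x\simeq(s-3)\psi+b_2f_x,\\
((\ln A)_x)^{\textstyle\cdot}\simeq(1-\omega)(\eta_1)_x+(3/s-1)\psi+b_1f_x ,
\end{gather*}
and likewise for $B$ and $C$. Here $b_1$ and $b_2$ are constants.

The block for $(f_x,\eta_x,\psi)$ is triangular, with negative diagonal by (\ref{cond}). The last three components of $G$ do not occur on the right. So the constant-coefficient system has a bounded propagator, and Duhamel's formula with Gronwall's inequality gives $|G|\le K$. The stable block then gives $|f_x|+|\eta_x|+|\psi|\le Ke^{-b\tau}$, and the same bound follows for $\nu_x$.

As $\nu(t,0)=0$, we first obtain $1/K\le N\le K$. Thus $\tau\ge t/K$ and $\nu=O(e^{-bt})$, whence $|\tau-t|\le K$. We may therefore replace $\tau$ by $t$ in all the estimates.
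\end{proof}

\subsection{The global solution}

We can now state the main result, in arbitrary units of length.

\begin{theorem}
Assume (\ref{laws}) and (\ref{cond}), and take any admissible profile. There is $L_0$ such that, for every $L\ge L_0$, the solution of Lemma \ref{L2} exists for all $t\ge0$. It is future causally geodesically complete, and everywhere
\[
\rho>\rho_*,\qquad\theta>0,\qquad|\bar p|<\rho .
\]
There are smooth positive functions $A_\infty,B_\infty,C_\infty$ of $x$ and a constant $\rho_\infty>0$ such that
\begin{equation}\label{asym}
\begin{gathered}
N\to1,\qquad H_i\to H,\qquad e^{sHt}(\rho-\rho_*)\to\rho_\infty,\\
e^{-Ht}(A,B,C)\to(A_\infty,B_\infty,C_\infty),
\end{gathered}
\end{equation}
exponentially fast in every $\Cs^k$ norm in $x$. The same $L_0$ serves for all profiles in a $\Cs^\infty$ neighbourhood of the given one.
\end{theorem}

\begin{proof}
\emph{Rescaling.} Again set $H=1$. Let $\delta(t)=q(t,0)$, $r=\delta^{\omega/2}$ and $\alpha=\lambda/[rA(t,0)]$. We now take $U$ to consist of
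\begin{gather*}
Y=\frac{P+3}{\delta},\quad X=\frac q\delta,\quad\hat M=\frac M\delta,\quad\hat H_j=\frac{H_j-1}{r},\quad\hat n_j=\frac{n_j}{r},\\
\ell_1=\ln\frac{A}{A(t,0)},\quad\ell_2=\ln\frac{B}{B(t,0)},\quad\ell_3=\ln\frac{C}{C(t,0)} .
\end{gather*}
Write $\theta-3=r^2\Theta$, $\xi=\delta^{1-\omega}\hat\xi$ and $H_1=1+r\hat H_1$, so that $\hat H_1=r\Theta-\hat H_2-\hat H_3$.

The functions $\Theta$, $\hat\xi>0$ and $\Pi_\eps$ are smooth in $(U,\delta)$ for $X>0$ and $\delta\ge0$. For $\omega=1$ this holds because $\rho\ge\rho_*>0$ and $\theta$ is a smooth function of $(\eps,\Pi)$, equal to $3$ at $(3,-3)$. For $\omega=0$ it follows from
\[
\xi_0\theta=1+\gamma-(1+\beta)\frac{X+Y-\hat M}{X},\qquad\hat\xi=\frac{\xi_0X}{1+\beta}.
\]
With $\hat D=\alpha e^{-\ell_1}\partial_x$ we have
\[
\hat a=\frac ar=-\frac{\hat DY+2\hat M\hat n_3}{X+Y+\hat M},\qquad\nu_x=-\frac{Y_x+2\hat M(\ell_3)_x}{X+Y+\hat M},
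\]
and (\ref{r1})--(\ref{r3}) become
\begin{align*}
\dot n_j/r&=r\hat D\hat H_j+\hat aH_j-H_1\hat n_j,\\
\dot H_j/r&=r\hat D\hat n_j+r\hat n_j(\hat n_2+\hat n_3+\hat a)-\theta\hat H_j-r\Theta
+\delta^{1-\omega/2}\big[\tfrac12(X-Y+\hat M)+\kappa_j\hat M\big],\\
\dot P/\delta&=-\hat\xi\big[\hat D\hat a+\hat a(\hat a+\hat n_2+\hat n_3)\big]
+\hat\xi\big[2\Theta+\textstyle\sum\hat H_i^2+\tfrac12\delta^{1-\omega}(X+3Y-\hat M)\big]\\
&\quad-\Pi_\eps\theta(X+Y-\hat M)-2(H_1+H_2)\hat M .
\end{align*}
Also $\dot\eps/\delta=-\theta(X+Y-\hat M)$ and $\dot M/\delta=-2(H_1+H_2)\hat M$. Differentiating the scale factors only adds terms involving $\delta_t/\delta=-(\theta W)(t,0)$ and $H_i(t,0)$.

The rescaled system is therefore again of the form (\ref{normal}), with
\[
d=\frac{N\hat\xi e^{-2\ell_1}}{X+Y+\hat M}.
\]
Its coefficients depend smoothly on $\sqrt\delta$, up to and including $\delta=0$.

\emph{Continuity argument.} Let $[0,T)$ be the largest interval on which the solution exists and satisfies (\ref{boot1}) together with
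\begin{equation}\label{boot2}
|(\hat n_j)_x|\le1 .
\end{equation}
For small $\lambda$ these conditions hold strictly at $t=0$, so $T>0$. Lemma \ref{L4} gives
\begin{equation}\label{alpha}
\alpha\le K\lambda e^{-2ct}.
\end{equation}
We have $\ln X=\int_0^x\psi\,dx'$ and
\begin{gather*}
Y=X(W-1+f),\qquad\hat M=Xf,\qquad X+Y+\hat M=X(W+2f),\\
\hat H_j=X^{\omega/2}\eta_j+\frac{\theta-3}{3r},\qquad\hat n_j=\hat D\ell_j .
\end{gather*}
Here $(\theta-3)/q^\omega$ is smooth in $(V,\chi)$. By Lemma \ref{L4} and (\ref{boot2}), the hypotheses of Lemma \ref{L1} thus hold with bounds independent of $\lambda$ and $T$. The initial energies are bounded uniformly in $\lambda$, and $\alpha$ is integrable by (\ref{alpha}). Consequently
\begin{equation}\label{top}
\En_k\le K_ke^{K_0t}\qquad\text{for every }k\ge3 .
\end{equation}

Interpolation between (\ref{top}) and $|Z_x|\le K$ gives
\[
\|Z\|_{\Cs^3}\le K_k(1+\En_k)^{4/(2k-3)}.
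\]
Since $K_0$ does not depend on $k$, we can fix $k$ so large that $\|Z\|_{\Cs^3}\le Ke^{ct}$.

Each component of $\chi$ equals $\alpha^2e^{-2\ell_1}X^{-\omega}$ times a polynomial in the derivatives of $\ell_i$ and $\nu$, of total order two. Hence
\begin{equation}\label{improved}
|\chi|+|\chi_x|\le K\lambda^2e^{-3ct},\qquad|(\hat n_j)_x|\le K\lambda e^{-ct}.
\end{equation}
Moreover $q\ge e^{-st}/K$ and $|\tau-t|\le K$. For small $\lambda$ this strictly improves (\ref{boot1}) and (\ref{boot2}). If $T$ were finite, Lemma \ref{L2} would continue the solution beyond $T$ with these conditions intact. Thus $T=\infty$. All constants used are uniform for nearby profiles.

\emph{Asymptotics.} By Lemma \ref{L4}, the functions $\nu$, $H_i-1$ and $\theta W-s$ are $O(e^{-bt})$ in $\Cs^0$. By (\ref{top}) their Sobolev norms of every order grow at most like $e^{K_0t}$. Interpolation shows that they decay exponentially in every $\Cs^k$. Integrating
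\[
\partial_t\ln(e^{-t}A)=NH_1-1,\qquad\partial_t\ln(e^{st}q)=s-N\theta W,
\]
and the analogous equations for $B$ and $C$, gives (\ref{asym}). The limit of $e^{st}q$ is constant because $\psi\to0$. The inequalities follow from $q,\theta,w>0$ and $\rho-\bar p=(1-\gamma)\rho+\xi\theta$.

\emph{Completeness.} Let a future-directed causal geodesic have affine parameter $\varsigma$ and frame components $(p^0,p^i)$. Then
\[
\frac{dp^0}{d\varsigma}=-\sum H_i(p^i)^2-a\,p^0p^1,\qquad\frac{dt}{d\varsigma}=\frac{p^0}{N}.
\]
For large $t$ we have $H_i>0$, so $d\ln p^0/dt\le N|a|=O(e^{-t})$. Thus $p^0$ is bounded. The slices become compact when $x,y,z$ are identified periodically, so an inextendible causal geodesic reaches $t=\infty$. It has $\varsigma=\int N\,dt/p^0=\infty$.
\end{proof}

\subsection{Model I: constant viscosity, $m=0$}

With $\xi_1=(1+\beta)\xi_0/(1+\gamma)$, the limiting state is
\[
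H=\frac{\xi_1}{2}+\sqrt{\frac{\xi_1^2}{4}+\frac{\Lambda_0}{3}},\qquad\rho_*=\frac{3\xi_0H}{1+\gamma}.
\]
Condition (\ref{cond}) reads $3(1+\gamma)(1+\Lambda_0/3H^2)<4(1+\beta)$. It always holds if $2\beta\ge1+3\gamma$. For small $\Lambda_0$ it holds if $3\gamma<1+4\beta$. This covers $\gamma<1/3$ with constant $\Lambda$, and radiation with any $\beta>0$.

Adding a constant to all the $H_i$ preserves (\ref{mom}), and a large enough constant ensures (\ref{adm}). The initial geometry, shear and magnetic field can therefore have any amplitude. The same is true for every $m<1/2$.

\subsection{Model II: viscosity proportional to density, $m=1$}

Here $H=\sqrt{\Lambda_0/3}$ and $\rho_*=0$. A profile is admissible when $\eps^0>\Lambda_0$ and $0<\xi_0\theta<1+\gamma$. Condition (\ref{cond}) reads
\[
\gamma<\beta+\xi_0\sqrt{3\Lambda_0},
\]
and it always holds for dust. Both $\rho$ and $\Lambda-\Lambda_0$ decay like $e^{-sHt}$.

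\medskip\noindent{\bf Physical and Geometric Features:}

\smallskip
The tensor $T_{ab}$ has energy density $\rho+M$ and principal pressures $\bar p\pm M$. Since $|\bar p|<\rho$, it obeys the dominant energy condition. By (\ref{cons}) the density decreases along each flow line. For $\beta>0$ the cosmological term therefore decreases strictly, to $\Lambda_0+\beta\rho_*>0$.

Equation (\ref{ray}) gives $\dot\theta\to0$. So the deceleration parameter $-1-3\dot\theta/\theta^2$ tends to $-1$, and the expansion accelerates. From (\ref{shear}) and (\ref{asym}) we find
\begin{equation}\label{late}
e^{4Ht}M\to\frac{F^2}{A_\infty^2B_\infty^2},\qquad e^{2Ht}\sigma_i\to-\frac1H\,(R_i^\infty)^{\rm tf},
\end{equation}
where $R_i^\infty$ refers to the metric $L^2A_\infty^2dx^2+B_\infty^2dy^2+C_\infty^2dz^2$. In particular $\sigma/\theta\to0$.

The limiting metric can be strongly inhomogeneous. Take any positive even periodic $B_0,C_0$, and use the profile
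\[
A=1,\quad B=B_0,\quad C=C_0,\quad H_i=h,\quad F=\epsilon F_0,
\]
where $h>0$ is a constant with $\phi(3h^2)>0$. It is admissible for small $\epsilon$, and the estimates above are uniform in $\epsilon$. The shear vanishes initially. By Lemma \ref{L4} and (\ref{improved}), the right side of (\ref{shear}) is $O((\epsilon^2+L^{-2})e^{-b\tau})$. Integrating $(\ln (B/A))^{\textstyle\cdot}=\sigma_2-\sigma_1$, and similarly for $C$, we obtain
\begin{equation}\label{memory}
\Big|\ln\frac{B_\infty}{A_\infty B_0}\Big|+\Big|\ln\frac{C_\infty}{A_\infty C_0}\Big|\le K(\epsilon^2+L^{-2}).
\end{equation}
Any prescribed pair of ratios $B_\infty/A_\infty$, $C_\infty/A_\infty$ can thus be approximated as closely as we please.

For $m<1$, the threshold $s=2$ is sharp for this behaviour: \emph{if $s>2$, every solution obeying (\ref{asym}) has constant $B_\infty$ and $C_\infty$.} To see this, set $H=1$. Equation (\ref{late}) uses only (\ref{asym}), and it gives $e^{2t}\Kc\to-R^\infty/2$. Near the limiting state,
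\[
w=\tfrac s3q-\tfrac12\xi_*\Kc+O(q^2+\Kc^2),\qquad\xi_*=\xi_0\rho_*^m>0 .
\]
Hence $e^{2t}w\to\xi_*R^\infty/4$. Since $q=\int_t^\infty N\theta w\,dt'$, we get $e^{2t}q\to3\xi_*R^\infty/8$. But $q=O(e^{-st})$, so $R^\infty=0$. With $\Phi=(B_\infty C_\infty)^{3/4}$ this equation reads
\[
\tfrac43D^2\Phi+\tfrac14(n_2-n_3)^2\Phi=0,
\]
where $D$ and $n_j$ refer to the limiting metric. Integration over a period with respect to arc length gives $n_2=n_3$. Then $D^2\Phi=0$, so $\Phi$ is constant and $n_2=n_3=0$.

\section{Solution in Absence of Magnetic Field}

For $F=0$ we have $M=0$ at all times, and (\ref{lapse}) reduces to
\[
\nu_x=-\frac{(\bar p-\Lambda)_x}{\rho+\bar p}.
\]
No step of Section 3 requires $F\ne0$. The Theorem therefore holds with the same $H$, $\rho_*$ and $s$, and the solutions depend on four free functions. The error in (\ref{memory}) becomes $O(L^{-2})$.

For $m=0$ the density decreases to $3\xi_0H/(1+\gamma)$. For $m=1$ it satisfies
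\[
(1+\beta)\dot\rho=-\theta\,(1+\gamma-\xi_0\theta)\,\rho,
\]
and it decreases to zero through positive values. The negative densities reported in \cite{PRJ} for the non-magnetic model with $m=1$ do not occur in this class, and no magnetic field is needed to prevent them.

\section{Concluding Remarks}

We have constructed inhomogeneous magnetized bulk viscous universes in which the permeability is constant and every constitutive law is given in advance. The finite-parameter model of \cite{PRJ} is replaced by an open set of solutions with five free functions. They are future complete, satisfy the dominant energy condition, accelerate and isotropize. The decrease of $\Lambda$ to a positive value follows from the dynamics, for both viscosity laws of \cite{PRJ} and all intermediate powers.

The solutions are not given in closed form. They do not contain the model of \cite{PRJ}, which uses a different closure. The global result requires reflection symmetry, periodicity, long wavelength and condition (\ref{cond}). We have shown that the bound $s<2$ cannot be raised for $m<1$ without changing the conclusions. We have not determined what happens for $s\ge3-\omega$, at short wavelength, or towards the past. Finally, well-posedness refers to the slices orthogonal to the flow, and it does not remove the acausality of Eckart's theory.

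\end{document}
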